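# Maximal photon merging in focused laser fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest number of merged photons that three laser beams of given energies, spectra and divergences can induce in the quantum vacuum. We first derive two upper bounds for exact solutions of Maxwell's equations. For small divergences and long pulses we show that one of them is asymptotically attained, which solves the optimization over all beam profiles, polarizations and collision geometries. The optimum consists of line foci in a coplanar geometry. Round beams reach at most half of it, and the established Gaussian set-ups that we evaluate fall short by factors between 3.5 and 18. The second bound holds for arbitrary focusing and depends only on the laser spectra.

## I. Introduction

Virtual electron-positron pairs couple electromagnetic fields to one another, so that the vacuum of quantum electrodynamics responds like a nonlinear optical medium [1,2]. One consequence is photon merging, in which two probe photons combine in a pump field into one signal photon of higher frequency. In a constant field this process, like photon splitting, starts at third order in the field [3]. A laser pump can take up energy and momentum. Merging then occurs at first order, as a form of stimulated photon-photon scattering [4].

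Gies, Karbstein and Seegert [5] computed the merging yield for two plane-wave probes in a model pump pulse, and optimized it over a collision angle and linear polarizations. Later studies used three Gaussian pulses [6,7] or numerical solutions of Maxwell's equations [8]. The closest work to ours is that of Berezin and Fedotov [9], who derived the yield of three round Gaussian pulses in any geometry. In the schemes they examined, circular or diagonal linear polarizations did best, and the yield grew as the beams became coplanar. Vacuum signals have also been optimized numerically, including for elliptical foci and dipole fields [10].

All of these studies optimize over a finite set of parameters. The unrestricted problem of maximizing the *field strength* in a focus was solved by Bassett [11]. We know of no counterpart for the merging yield, so it has remained unclear how much better other beams could do.

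In this work we answer this question for three beams of small divergence. For probes of frequency $\omega$ and a pump of frequency $\Omega\le\omega/2$, the largest yield is asymptotically

$$
\mathcal N_{\max}=\left(\frac{44\,\alpha^2\,\Omega\,\omega_s}{45\,m^4}\right)^{2}G(\kappa_1,\kappa_2,\kappa_3)\int dt\,\nu_1\nu_2\nu_3 . \tag{1}
$$

Here $\omega_s=2\omega-\Omega$ is the signal frequency, $\nu_j(t)$ is the transform-limited photon flux of beam $j$, and $\kappa_j$ is its rms transverse momentum. The function $G$ is defined in Eq. (16) and equals $4\kappa^2/\pi^2$ when all $\kappa_j=\kappa$.

Section II derives the upper bounds, and Sect. III optimizes the polarizations. In Sect. IV we find the optimal profiles for arbitrary frequencies and show that the first bound is sharp. Section V optimizes the geometry and compares with earlier set-ups. We conclude in Sect. VI.

## II. The merging amplitude in arbitrary laser fields

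We use Heaviside-Lorentz units with $\hbar=c=1$. Throughout, we work to leading order in the Heisenberg-Euler interaction,

$$
\mathcal L=2g\,(4\mathcal F^2+7\mathcal G^2),\qquad g=\frac{\alpha^2}{45m^4}, \tag{2}
$$

with $\mathcal F=(\mathbf B^2-\mathbf E^2)/2$ and $\mathcal G=-\mathbf E\cdot\mathbf B$. The probes $j=1,2$ and the pump $j=3$ are exact vacuum solutions,

$$
\mathbf E_j(t,\mathbf x)=\int\frac{d^3k}{(2\pi)^{3/2}}\sqrt{\frac{\omega}{2}}\;\mathbf a_j(\mathbf k)\,e^{i(\mathbf k\cdot\mathbf x-\omega t)}+\text{c.c.}, \tag{3}
$$

where $\mathbf k=\omega\mathbf n$ and $\mathbf n\cdot\mathbf a_j=0$. The magnetic field follows from $\mathbf a_j\to\mathbf n\times\mathbf a_j$, and pulse $j$ contains $N_j=\int d^3k\,|\mathbf a_j|^2$ photons.

In merging, one photon is absorbed from each probe and one is emitted into the pump. Absorbing a pump photon instead would require four collinear momenta and does not contribute. The amplitude for emitting the signal into a normalized mode $\mathbf a_4$ is the part of $i\int d^4x\,\mathcal L$ linear in each of $\mathbf a_1,\mathbf a_2,\mathbf a_3^*,\mathbf a_4^*$ [12]:

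$$
\mathcal S[\mathbf a_4]=\frac{i}{16\pi^2}\int\prod_{j=1}^4\frac{d^3k_j}{\sqrt{\omega_j}}\;\delta^{(4)}(k_1+k_2-k_3-k_4)\,M, \tag{4}
$$

$$
M=4g\,\omega_1\omega_2\omega_3\omega_4\sum_{(ij|kl)}\bigl(4\mathcal F_{ij}\mathcal F_{kl}+7\mathcal G_{ij}\mathcal G_{kl}\bigr). \tag{5}
$$

The sum runs over the three pairings of $1,2,3,4$. We have set $\mathcal F_{ij}=\mathbf B_i\cdot\mathbf B_j-\mathbf E_i\cdot\mathbf E_j$ and $\mathcal G_{ij}=-\mathbf E_i\cdot\mathbf B_j-\mathbf E_j\cdot\mathbf B_i$, where now $(\mathbf E_1,\dots,\mathbf E_4)=(\mathbf a_1,\mathbf a_2,\mathbf a_3^*,\mathbf a_4^*)$ and $\mathbf B_j=\mathbf n_j\times\mathbf E_j$. Equation (4) is the first-order merging amplitude of [5], written for general fields. The total number of signal photons is $\mathcal N=\sup_{\mathbf a_4}|\mathcal S[\mathbf a_4]|^2$.

Let $M_{\max}$ be the maximum of $|M|$ over unit polarization vectors at given momenta. Let $\mathcal K$ be the set of on-shell quadruples with $k_1+k_2=k_3+k_4$ and $\mathbf k_j$ in the support of $\mathbf a_j$ for $j\le3$. The spectra enter through

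$$
\rho_j(\omega)=\omega^2\!\int d\mathbf n\,|\mathbf a_j|^2,\qquad
\nu_j(t)=\left|\int\frac{d\omega}{\sqrt{2\pi}}\sqrt{\rho_j}\,e^{-i\omega t}\right|^2,\qquad
\Phi=\int dt\,\nu_1\nu_2\nu_3 . \tag{6}
$$

Both of our bounds apply the Cauchy-Schwarz inequality at fixed total momentum of a pair, a device used by Foschi for sharp Strichartz inequalities [13].

For the first bound, fix a unit vector $\mathbf e$ and write $\mathbf k=q\,\mathbf e+\mathbf K$, where $\mathbf K\perp\mathbf e$ has azimuth $\varphi$. Then $d^3k=\omega\,d\omega\,dq\,d\varphi$. With $f_j=\sqrt\omega\,|\mathbf a_j|$, Eq. (4) gives

$$
\begin{aligned}
|\mathcal S|&\le\frac1{16\pi^2}\int\prod_j d\omega_j\,dq_j\;\delta(\omega_1+\omega_2-\omega_3-\omega_4)\,\delta(q_1+q_2-q_3-q_4)\,I,\\
I&=\int\prod_j d\varphi_j\;\delta^{(2)}(\mathbf K_1+\mathbf K_2-\mathbf K_3-\mathbf K_4)\,M_{\max}\,f_1f_2f_3f_4 .
\end{aligned} \tag{7}
$$

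Define $\Delta_{ij}=\mathbf e\cdot(\mathbf k_i\times\mathbf k_j)$. Suppose that, for some pairing $(ij|kl)$, each of $\Delta_{ij}$ and $\Delta_{kl}$ is nonzero and keeps its sign on $\mathcal K$.

In $I$ the lengths $|\mathbf K_j|$ are fixed. The map $(\varphi_i,\varphi_j)\mapsto\mathbf P=\mathbf K_i\pm\mathbf K_j$ has Jacobian $|\Delta_{ij}|$. It is one-to-one for a fixed sign of $\Delta_{ij}$, because a triangle is determined by its sides and orientation. The same holds for the pair $kl$, and the delta function identifies the two pair momenta. Applying Cauchy-Schwarz in $\mathbf P$ and changing variables back, we obtain

$$
I=\int d^2P\,M_{\max}\frac{f_if_j}{|\Delta_{ij}|}\frac{f_kf_l}{|\Delta_{kl}|}
\le\sup_{\mathcal K}\frac{M_{\max}}{\sqrt{|\Delta_{ij}\Delta_{kl}|}}\;A_1A_2A_3A_4, \tag{8}
$$

where $A_j(\omega,q)=(\int d\varphi\,f_j^2)^{1/2}$.

What remains of Eq. (7) is the overlap of the normalized function $A_4$ with a convolution of $A_1$, $A_2$ and $A_3$. We introduce $\psi_j(t,y)=(2\pi)^{-1}\int d\omega\,dq\,A_j\,e^{i(qy-\omega t)}$. By Parseval's theorem the convolution has squared norm $(2\pi)^4\int dt\,dy\,|\psi_1\psi_2\psi_3|^2$. Hence

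$$
\boxed{\;\mathcal N\le\sup_{\mathcal K}\frac{M_{\max}^2}{16\,|\Delta_{ij}\Delta_{kl}|}\int dt\,dy\,|\psi_1\psi_2\psi_3|^2 .\;} \tag{9}
$$

No paraxial or slowly varying envelope approximation has been made.

The second bound needs no condition on the supports. We fix only the frequencies in Eq. (4) and set $\tilde f_j=\omega|\mathbf a_j|$. The angular integral is then at most

$$
\sqrt{\omega_1\omega_2\omega_3\omega_4}\int\prod_j d\mathbf n_j\,\delta^{(3)}(\mathbf p-\mathbf k_3-\mathbf k_4)\,M_{\max}\,\tilde f_1\tilde f_2\tilde f_3\tilde f_4,\qquad \mathbf p=\mathbf k_1+\mathbf k_2 .
$$

We extract $\sup_{\mathcal K}(M_{\max}/|\mathbf p|)$ and apply Cauchy-Schwarz to the factors $\tilde f_1\tilde f_2$ and $\tilde f_3\tilde f_4$. We use
$\int d\mathbf n_3\,d\mathbf n_4\,\delta^{(3)}(\mathbf p-\mathbf k_3-\mathbf k_4)\le2\pi/(\omega_3\omega_4|\mathbf p|)$
and its analogue for the pair $12$. This bounds the angular integral by $2\pi\sup_{\mathcal K}(M_{\max}/|\mathbf p|)\sqrt{\rho_1\rho_2\rho_3\rho_4}$. The remaining frequency convolution has squared norm $(2\pi)^2\Phi$, so

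$$
\boxed{\;\mathcal N\le\sup_{\mathcal K}\left(\frac{M_{\max}}{4\,|\mathbf k_1+\mathbf k_2|}\right)^2\Phi .\;} \tag{10}
$$

## III. Polarization properties

We now determine $M_{\max}$. Let $s=2\omega_1\omega_2(1-\mathbf n_1\cdot\mathbf n_2)$, $t$ and $u$ be the Mandelstam variables, and set $\Sigma=s^2+t^2+u^2$. Since $s+t+u=0$ and $t,u\le0$, we have $t^2+u^2\le s^2$.

Both $M$ and the norms of the polarization vectors are Lorentz invariant. We may therefore take the momenta in a plane with normal $\mathbf e$. Writing $\mathbf E_j=v_j\,\mathbf e+w_j\,\mathbf e\times\mathbf n_j$, one finds

$$
\mathcal F_{ij}=(1-\mathbf n_i\cdot\mathbf n_j)(w_iw_j-v_iv_j),\qquad
\mathcal G_{ij}=-(1-\mathbf n_i\cdot\mathbf n_j)(v_iw_j+w_iv_j). \tag{11}
$$

In terms of $z_j^\pm=(w_j\pm iv_j)/\sqrt2$, Eq. (5) becomes

$$
\frac Mg=-3\Sigma\Bigl(\prod_j z_j^++\prod_j z_j^-\Bigr)+11\sum_{(ij|kl)}s_{ij}^2\bigl(z_i^+z_j^+z_k^-z_l^-+z_i^-z_j^-z_k^+z_l^+\bigr), \tag{12}
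$$

with $(s_{12},s_{13},s_{14})=(s,t,u)$.

Put $|z_j^+|=\cos\gamma_j$ and $|z_j^-|=\sin\gamma_j$. The triangle inequality gives

$$
|M|/g\le3\Sigma X_0+11(s^2X_s+t^2X_t+u^2X_u),
$$

where each $X$ is the corresponding bracket of Eq. (12) with every $z$ replaced by its modulus. These quantities satisfy

$$
X_0\pm X_s=\cos(\gamma_1\mp\gamma_2)\cos(\gamma_3\mp\gamma_4),\qquad
X_t\pm X_u=\sin(\gamma_1\pm\gamma_2)\sin(\gamma_3\pm\gamma_4).
$$

We group the terms containing differences of angles and those containing sums. To each group we apply $|a\cos\gamma\cos\gamma'+b\sin\gamma\sin\gamma'|\le\max(|a|,|b|)$, which gives

$$
\frac{|M|}{g}\le\tfrac12\max\bigl(11s^2+3\Sigma,\;11|t^2-u^2|\bigr)+\tfrac12\max\bigl(|11s^2-3\Sigma|,\;11(t^2+u^2)\bigr).
$$

Because $t^2+u^2\le s^2$, the first maximum equals $11s^2+3\Sigma$, and $11s^2-3\Sigma\ge0$. The right-hand side is therefore $\max(11s^2,7\Sigma)$.

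Both values are attained. Four photons of equal helicity, $z_1^+=z_2^+=z_3^-=z_4^-=1$, give $11s^2$. Linear polarizations at $45^\circ$ to the plane, $v_j=w_j=1/\sqrt2$, give $7\Sigma$. Thus

$$
M_{\max}=g\,\max\bigl(11s^2,\;7\Sigma\bigr). \tag{13}
$$

These are the two choices singled out for particular schemes in [9]. Equation (13) shows that no other choice does better in any geometry.

## IV. Optimal beam profiles in a coplanar collision

We fix central momenta with $k_1+k_2=k_3+k_4$, $s>0$ and $\Omega=\omega_3<\min(\omega_1,\omega_2)$. From here on $k_j=\omega_j(1,\mathbf n_j)$ denotes these central values. Each $\mathbf a_j$ is supported within a distance $\epsilon$ of $\mathbf k_j$, and $o(1)$ refers to $\epsilon\to0$. At every frequency, the rms divergence of beam $j$ is at most $\theta_j$:

$$
\int d\mathbf n\,|\mathbf n-\mathbf n_j|^2\,|\mathbf a_j|^2\le\theta_j^2\int d\mathbf n\,|\mathbf a_j|^2,\qquad \kappa_j:=\omega_j\theta_j . \tag{14}
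$$

The beams are otherwise arbitrary. They may carry vortices, chirps or space-time couplings.

In this section the central momenta lie in a plane with normal $\mathbf e$. Let $D$ be the largest of the three numbers $|\Delta_{ij}\Delta_{kl}|$. The identity $\Delta_{12}\Delta_{34}-\Delta_{13}\Delta_{24}+\Delta_{14}\Delta_{23}=0$ shows that the three numbers add up to $2D$.

Moreover, $D>0$. Otherwise three of the wave vectors, and hence all four, would lie on one line. For $s>0$ this would require $\Omega=\min(\omega_1,\omega_2)$.

For small $\epsilon$ the sign condition of Eq. (9) therefore holds for the maximal pairing, and the prefactor tends to

$$
C=\frac{M_{\max}^2}{16D}. \tag{15}
$$

The divergences enter through the one-dimensional quantity

$$
G(\kappa_1,\kappa_2,\kappa_3)=\sup\left\{\int dy\,|h_1h_2h_3|^2\;:\;\|h_j\|_2=1,\ \|h_j'\|_2\le\kappa_j\right\}. \tag{16}
$$

It is increasing in each argument and homogeneous of degree two.

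Write $\psi_j=(2\pi)^{-1/2}\int d\omega\sqrt{\rho_j(\omega)}\,h_j(\omega,y)\,e^{-i\omega t}$. At each frequency $\|h_j\|_2=1$, and Eq. (14) gives $\|\partial_yh_j\|_2\le(1+o(1))\kappa_j$.

Each frequency component of $\psi_1\psi_2\psi_3^*$ is a superposition of functions $h_1h_2h_3^*$ with nonnegative weights $\sqrt{\rho_1\rho_2\rho_3}$. Each of these functions has squared norm at most $(1+o(1))G$. The triangle inequality and Parseval's theorem then bound the integral in Eq. (9) by $(1+o(1))G\Phi$, and so

$$
\mathcal N\le(1+o(1))\;C\,G(\kappa_1,\kappa_2,\kappa_3)\,\Phi . \tag{17}
$$

To evaluate $G$ we use the sharp inequality of Sz.-Nagy [14],

$$
\int dy\,|h|^6\le\frac4{\pi^2}\,\|h\|_2^4\,\|h'\|_2^2, \tag{18}
$$

in which equality holds for $h=\operatorname{sech}^{1/2}y$. Together with Hölder's inequality it bounds $G$ from above, and Gaussian trial functions bound it from below:

$$
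\frac2\pi\frac{\kappa_1\kappa_2\kappa_3}{\sqrt{\kappa_1^2+\kappa_2^2+\kappa_3^2}}\;\le\;G\;\le\;\frac4{\pi^2}(\kappa_1\kappa_2\kappa_3)^{2/3}. \tag{19}
$$

For $\kappa_1=\kappa_2=\kappa_3=\kappa$ the upper value is exact, with intensity profiles $|h_j|^2\propto\operatorname{sech}(\sqrt8\,\kappa y)$.

We next show that Eq. (17) is attained asymptotically. Let the $\theta_j$ be fixed multiples of $\theta\to0$, and let the prescribed spectra have total widths $\Delta\omega\ll\Omega\theta$. We choose an in-plane angular width $\vartheta$ such that

$$
\Delta\omega/\Omega+\theta^2\ll\vartheta\ll\theta, \tag{20}
$$

and take

$$
\sqrt\omega\,\mathbf a_j=A_j(\omega,q)\;\vartheta^{-1/2}\chi_j\!\left(\frac{\varphi-\varphi_j}{\vartheta}\right)\boldsymbol\varepsilon_j(\mathbf k),\qquad j=1,\dots,4 . \tag{21}
$$

The ingredients are as follows.

- $\varphi_j$ is the azimuth of $\mathbf k_j$. The functions $\chi_j$ are nonnegative, normalized, continuous and compactly supported.
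- $\boldsymbol\varepsilon_j$ is a continuous transverse unit vector that realizes $M_{\max}$ at the central momenta.
- For $j\le3$, $A_j=\sqrt{\rho_j(\omega)}\,\hat h_j(q)$, where $\hat h_j\ge0$ is the Fourier transform of a near-maximizer of Eq. (16). It has support of size $O(\kappa_j)$ and rms width slightly below $\kappa_j$.
- $A_4$ is the normalized convolution appearing in Eq. (7).

Such $\hat h_j$ exist. Replacing $\hat h_j$ by $|\hat h_j|$ preserves both norms in Eq. (16) and cannot decrease the convolution. Truncating and slightly rescaling $\hat h_j$ changes the functional arbitrarily little. Since $\vartheta\ll\theta$, the beams (21) satisfy Eq. (14).

Set $\varphi=\varphi_j+\vartheta x_j$. By Eq. (20), we have $\mathbf K_j=\mathbf k_j+\vartheta x_j\,\mathbf e\times\mathbf k_j+o(\vartheta)$, uniformly on the supports. The powers of $\vartheta$ cancel in the azimuthal integral.

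Because $D>0$, the two-dimensional delta function eliminates two of the $x_j$ with a nonvanishing Jacobian. Up to a constant phase, the azimuthal integral in Eq. (4) thus converges uniformly to $M_{\max}I_0A_1A_2A_3A_4$, where

$$
I_0=\int\prod_j dx_j\,\chi_j(x_j)\;\delta^{(2)}(x_1\mathbf k_1+x_2\mathbf k_2-x_3\mathbf k_3-x_4\mathbf k_4). \tag{22}
$$

It follows that

$$
\mathcal N\ge|\mathcal S|^2=(1+o(1))\,\frac{M_{\max}^2I_0^2}{16}\,\Phi\int dy\,|h_1h_2h_3|^2 .
$$

It remains to show that $I_0^2$ can approach $1/D$. Equation (22) is a form of Brascamp-Lieb type, for which Gaussians are known to give the best constant [15]. Here a direct calculation suffices. Take $\chi_j=(2\pi\sigma_j^2)^{-1/4}e^{-x^2/4\sigma_j^2}$ and write the delta function as a Fourier integral. This gives

$$
I_0=\int\frac{d^2r}{(2\pi)^2}\prod_j(8\pi\sigma_j^2)^{1/4}e^{-\sigma_j^2(\mathbf k_j\cdot\mathbf r)^2},\qquad
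I_0^2=\frac{4\,\sigma_1\sigma_2\sigma_3\sigma_4}{\sum_{i<j}\sigma_i^2\sigma_j^2\Delta_{ij}^2}. \tag{23}
$$

Now choose

$$
\sigma_j^{-2}=\prod_{i\ne j}|\Delta_{ij}|. \tag{24}
$$

Then $\sigma_i^2\sigma_j^2\Delta_{ij}^2=\sigma_1\sigma_2\sigma_3\sigma_4|\Delta_{ij}\Delta_{kl}|$. The denominator in Eq. (23) becomes $4D\,\sigma_1\sigma_2\sigma_3\sigma_4$, so $I_0^2=1/D$.

If some $\Delta_{ij}$ vanishes, we replace it in Eq. (24) by a small number. The true denominator is no larger than the one with this replacement, so $I_0^2\to1/D$ as the number tends to zero. Finally, the argument of Eq. (8) shows that $I_0$ is continuous in the $L^2$ norms of the $\chi_j$. The Gaussians can therefore be truncated with arbitrarily small loss.

This proves that, for $\Delta\omega/\Omega\ll\theta\ll1$, the supremum over all admissible beams in a coplanar geometry is

$$
\boxed{\;\sup\mathcal N=(1+o(1))\,\frac{M_{\max}^2}{16D}\;G(\kappa_1,\kappa_2,\kappa_3)\,\Phi .\;} \tag{25}
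$$

The overall in-plane width $\vartheta$ has dropped out. Within the window (20), tighter focusing in the collision plane gains nothing, and only the ratios (24) of the widths matter. The available divergence is best spent perpendicular to the plane, which makes the optimal foci lines lying in the plane. A related advantage of elliptical foci is known in second-harmonic generation with walk-off [16].

The same proof applies to hard circular apertures of half-angles $\theta_j$. One only replaces the condition $\|h_j'\|_2\le\kappa_j$ in Eq. (16) by the band limit $|q|\le\kappa_j$.

## V. Optimal geometry and attainable photon numbers

To treat non-coplanar collisions we use the cone parametrization of [9]. Any three unit vectors have a common projection $\mathbf n_j\cdot\mathbf e=\sqrt{1-\beta^2}$ on some axis $\mathbf e$. Conservation of energy and momentum gives $\mathbf n_4$ the same projection, and $s>0$ implies $0<\beta\le1$.

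The vectors $\mathbf K_j/\beta$ then form a coplanar geometry with the same frequencies. Relative to it, $s$, $t$, $u$ and all $\Delta_{ij}$ are multiplied by $\beta^2$. The derivation of Eq. (17) goes through with this $\mathbf e$, after removing from $h_j$ the irrelevant phase $e^{i\omega\,\mathbf n_j\cdot\mathbf e\,y}$. Its constant is $\beta^4$ times the coplanar one. Since the coplanar bound is sharp, *no non-coplanar geometry can beat the coplanar ones, for any choice of frequencies.*

We now take equal probe frequencies, set $\omega=1$ temporarily, and write $\Omega=1-\mu$ and $\omega_s=1+\mu$. Up to rotations and relabelling of the probes, the coplanar geometries are

$$
\mathbf k_{1,2}=\Bigl(\frac p2,\pm\frac{\sqrt s}2\Bigr),\qquad
\mathbf k_{3,4}=\Bigl(\frac p2\mp\frac{2\mu}p,\;\pm\xi\frac{\sqrt s}2\Bigr),\qquad
p^2=4-s=\frac{4\mu^2}{1-\xi^2}, \tag{26}
$$

with $0\le\xi<\sqrt{1-\mu^2}$. Here $t=-s(1-\xi)/2$ and $u=-s(1+\xi)/2$. Hence $M_{\max}=gs^2a$, where $a=\max\bigl(11,\tfrac72(3+\xi^2)\bigr)$.

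Furthermore, $\Delta_{12}\Delta_{34}=s\,d_s/4$ and $\Delta_{13}\Delta_{24}=s\,d_t/4$, with

$$
d_s=\frac{4\mu^2\xi}{1-\xi^2},\qquad d_t=\frac{(1-\xi)\bigl[(1+\xi)^2-\mu^2\bigr]}{1+\xi}.
$$

Both are nonnegative, so the third pairing, which is their difference, is never the largest. This gives

$$
C(\xi)=\frac{g^2s^3a^2}{4\max(d_s,d_t)}. \tag{27}
$$

One has $d_t-d_s=(1+\xi)[(1-\xi)^2-\mu^2]/(1-\xi)$, so $d_s$ is the larger for $\xi\ge1-\mu$. In that range $C\propto s^3(1-\xi^2)\,a^2/\xi$, and all three factors decrease with $\xi$. The maximum therefore lies in $0\le\xi\le1-\mu$.

Suppose now that $\Omega\le\omega/2$, that is, $\mu\ge1/2$. The ratio $r=s(\xi)/s(0)$ obeys

$$
r=1-\frac{\mu^2}{1-\mu^2}\frac{\xi^2}{1-\xi^2}\le\frac{3-4\xi^2}{3(1-\xi^2)}\le1-\frac{\xi^2}3 .
$$

Since $a/11\le1+\xi^2/3$, we have $ra/11\le1$ for all $\xi$. Also,

$$
\frac{d_t}{1-\mu^2}=\frac{1-\xi}{1+\xi}\Bigl(1+\frac{2\xi+\xi^2}{1-\mu^2}\Bigr)\ge\frac{(1-\xi)(1+2\xi)(3+2\xi)}{3(1+\xi)} .
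$$

For $\xi\le1-\mu\le1/2$ these inequalities combine to

$$
\frac{d_t}{1-\mu^2}-r\ge\frac{\xi(1-2\xi)(2-\xi-2\xi^2)}{3(1-\xi^2)}\ge0 .
$$

Hence $C(\xi)/C(0)=(ra/11)^2\,r(1-\mu^2)/d_t\le1$. Restoring $\omega$, we find

$$
C_*=\max_\xi C=C(0)=(44\,g\,\Omega\,\omega_s)^2 . \tag{28}
$$

Together with Eq. (25), this proves Eq. (1).

At the optimum all beams have the same helicity, and the signal travels against the pump. The probes make angles $\pm\arccos(1-\Omega/\omega)$ with the signal. For $\omega=2\Omega$ the three driving beams meet at $120^\circ$, which is the planar end of a family of schemes considered in [9]. The geometry of [5] corresponds to $\xi=1/2$ and has $C\approx0.84\,C_*$. It has the practical merit that the signal leaves all beam axes.

Two further consequences follow. First, suppose that each beam is round, meaning that its angular intensity is axially symmetric at every frequency. The variance of $q$ is then at most $(1+o(1))\kappa_j^2/2$. Since $G$ is homogeneous of degree two, *round beams of any radial profile, in any geometry, yield asymptotically at most half of the optimum.*

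Second, we can evaluate Eq. (10). The inequalities $\beta\le1$, $r\le1$ and $ra/11\le1$ give $M_{\max}\le11g(4\Omega\omega_s)^2$ for all directions. Moreover, $|\mathbf k_3+\mathbf k_4|\ge\omega_s-\Omega$. For narrow spectra with $\Omega\le\omega/2$ and *arbitrary* focusing, including dipole waves and multi-beam arrangements, it follows that

$$
\mathcal N\le(1+o(1))\,C_*\left(\frac{\Omega\,\omega_s}{\omega_s-\Omega}\right)^2\Phi . \tag{29}
$$

Here $o(1)$ refers only to the bandwidth. If a single field with flux $\nu$ supplies both probe photons, Eq. (4) acquires a factor $1/2$, and Eq. (29) holds with $\nu_1\nu_2\to\nu^2/4$. We do not claim that Eq. (29) is sharp.

For a quantitative comparison we adopt the lasers of [5,6]. The pump delivers 25 J at 800 nm, and each probe delivers 6.25 J at 400 nm. The field envelopes are $e^{-4t^2/\tau^2}$ with $\tau=25$ fs. Then $\Phi=8N_1N_2N_3/(\sqrt3\pi\tau^2)$ and $C_*\Omega^2\Phi\approx1.18\times10^3$. For a common rms divergence $\theta$, Eq. (19) gives $0.848\le G/(\Omega\theta)^2\le1.022$.

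The limit leading to Eq. (23) also covers long round Gaussian pulses, for which $\vartheta\sim\theta$ and $\sigma_1=\sigma_2=\sigma_3$. The limiting signal is Gaussian in $x_4$, so its norm is found by maximizing over $\sigma_4$. The integral over $y$ is half the lower value in Eq. (19). Thus

$$
\mathcal N_{\rm round}\simeq\frac{|M|^2}{8\sqrt{XY}}\;\frac{4\Omega^2\theta^2}{3\pi}\,\Phi, \tag{30}
$$

with $X=\Delta_{12}^2+\Delta_{13}^2+\Delta_{23}^2$ and $Y=\Delta_{14}^2+\Delta_{24}^2+\Delta_{34}^2$. In units of $\Omega^4$, we have $(X,Y)=(160/9,\,448/9)$ for $\xi=1/2$ and $(18,\,54)$ for $\xi=0$. Table I lists the results.

**Table I.** Merged photons per shot from the limiting formulae (30) and (1). All rows have the same energies, spectra and rms divergence $\theta$.

| Set-up | $\lvert M\rvert/gs^2$ | $\mathcal N/\theta^2$ | Optimum larger by |
|---|---|---|---|
| Round Gaussians, $\xi=1/2$, polarizations of [6] | $13/2$ | $66$ | 15–18 |
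| Round Gaussians, $\xi=1/2$, best polarizations of [5] | $171/16$ | $179$ | 5.6–6.7 |
| Round Gaussians, $\xi=0$, circular polarization, cf. [9] | $11$ | $290$ | 3.5–4.2 |
| Optimal line foci, Eq. (1) | $11$ | $1000$–$1210$ | |

Two comparisons support the normalization. For equal waists at $\xi=0$, Eq. (23) reproduces the planar long-pulse limit of the analytical formula in [9]. For $f$-number one, $\theta^2=1/(2\pi^2)$, the first row gives 3.35 photons, close to the value 3.03 obtained numerically in [6].

At this divergence the last row extrapolates to 51–61 photons. This is not a prediction for 25 fs pulses at $f$-number one, where the scales in Eq. (20) are poorly separated. The full gain requires pulses that are long compared with the in-plane waists. For the same lasers, Eq. (29) excludes more than about $2.7\times10^3$ merged photons per shot with any focusing.

## VI. Conclusions

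We have replaced the optimization of photon merging over model pulses by an optimization over all beams of given spectra and small divergences. The bounds (9) and (10) hold for exact Maxwell fields at leading order in the Heisenberg-Euler interaction. The first is asymptotically sharp for long pulses and yields Eq. (25) for arbitrary frequencies. The best geometry is coplanar. For equal probe frequencies of at least twice the pump frequency, the optimum is Eq. (1).

The optimal beams are line foci whose in-plane widths are set by Eq. (24). They outperform every arrangement of three round beams with the same rms divergences by at least a factor of two. They outperform the configuration of [5], realized with Gaussian beams, by a factor of about six.

The sharp constants for large apertures, and for pulses shorter than their waists, remain open. Our optimum also concerns the total yield only, and a given detector may favor a different geometry.
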